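\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{$L$-functions of degree four or more are not rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that from degree four onward an Euler product and a functional
equation do not isolate an $L$-function. Near any self-dual $L$-function of
degree at least five, the conductor, the gamma parameters and finitely many
Euler factors can be perturbed at will, and the other Euler factors can then
be adjusted to restore the functional equation. A tempered self-dual
$L$-function of degree four lies in a continuum of Euler products with the
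same functional equation. In the tempered case the $m$th deformed coefficient
is $O(m^\kappa)$, for any prescribed $\kappa>0$.
\end{abstract}

\maketitle

\section{Introduction and statement of theorems}

How much of an automorphic $L$-function is determined by the shape of its
Euler product and one functional equation? In degree two the expected answer
is: everything. Hecke~\cite{He} needed only the functional equation for levels
up to 4. Weil~\cite{W} reached all levels by assuming functional equations for
twists. Conrey and Farmer~\cite{CF} proposed that the Euler product can replace
the twists and proved this for a number of small levels, and Conrey, Farmer,
Odgers and Snaith~\cite{CFOS} added level 13. Recently Booker, Lee and
Zubrilina~\cite{BLZ} settled all levels up to 36 other than 29 and 31. They also
proved rigidity at every level: only finitely many Euler products with a given
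growth exponent satisfy the functional equation of a given level and even
weight.

In degrees three and four, Farmer, Koutsoliotas and Lemurell~\cite{FKL} have
located many $L$-functions numerically from the same two properties, with no
twists. This raises the question of whether those $L$-functions really are
isolated solutions, as a converse theorem without twists would require. A count
of equations and unknowns like the one in~\cite{BLZ,BS} gives grounds for doubt.
In degree $d$, the functional equation up to height $T$ imposes roughly $T$
conditions on the first $T^{d/2}$ coefficients.

We prove that rigidity fails from degree four onward. From degree five it fails
completely, in the sense that the two properties put no local constraint on
the conductor, the gamma factor, or any finite set of Euler factors.

By a \emph{gamma factor} of degree $d$ we mean
\[
\gamma(s)=Q^s\prod_{j=1}^r\Gamma(\lambda_js+\mu_j),\qquad
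Q,\lambda_j>0,\quad \Re\mu_j>-\lambda_j/2,\quad d=2\sum_j\lambda_j .
\]
The conductor is contained in $Q$. Two gamma factors are close if their
parameters are close. Fix $\epsilon=\pm1$. A Dirichlet series $L$
\emph{satisfies the functional equation for $\gamma$} if
$\Lambda(s)=\gamma(s)L(s)$ continues to an entire function, bounded in vertical
strips, with
\[
\Lambda(s)=\epsilon\Lambda(1-s).
\]

Throughout the paper we start from an Euler product
\[
L_0(s)=\sum_{m=1}^\infty\frac{b_m}{m^s}=\prod_pP_p(p^{-s})^{-1},\qquad
P_p(x)=\prod_{i=1}^n(1-\alpha_{p,i}x),\quad|\alpha_{p,i}|\le p^{\vartheta},
\]
with $n\ge3$ and $\vartheta\ge0$, which satisfies the functional equation for a
gamma factor $\gamma_0$ of degree $d$. If $x^nP_p(1/x)=\pm P_p(x)$, let $e_p$ be
the sign, and otherwise let $e_p=0$. We deform the Euler factors to
\[
P_{p,a}(x)=P_p(x)-a(x+e_px^{n-1}).
\]
A self-dual factor of degree $n$ remains self-dual of degree $n$, with the same
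determinant.

\begin{theorem}\label{thm:open}
Suppose $d\ge5$. Let $\kappa>\vartheta$ and $\eta>0$, and let $S$ be a finite
set of primes. Let $\gamma$ be any gamma factor sufficiently close to
$\gamma_0$. For $p\in S$ let $P'_p$ be any polynomial of degree at most $n$,
with constant term $1$, sufficiently close to $P_p$. Then there are numbers
$a_p$ with $|a_p|\le\eta p^\kappa$ such that
\begin{equation}\label{eqn:L}
L(s)=\prod_{p\in S}P'_p(p^{-s})^{-1}\prod_{p\notin S}P_{p,a_p}(p^{-s})^{-1}
\end{equation}
has coefficients $O(m^\kappa)$ and satisfies the functional equation for
$\gamma$. If $\gamma$, the $P_p$ and the $P'_p$ are real on the real axis, the
$a_p$ can be taken real.
\end{theorem}

\begin{theorem}\label{thm:four}
Suppose $d\ge4$ and $\vartheta=0$. Let $\kappa>0$ and $\eta>0$, let $S$ be a
finite set of primes, and put $P'_p=P_p$ for $p\in S$. Then there is a continuum
of complex sequences $(a_p)$ with $|a_p|\le\eta p^\kappa$ for which
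\eqref{eqn:L} has coefficients $O(m^\kappa)$ and satisfies the functional
equation for $\gamma_0$.
\end{theorem}

Theorem~\ref{thm:open} applies to every self-dual cuspidal automorphic
representation of $GL(n)$ over $\mathbb Q$ with $n\ge5$, with $\vartheta=1/2$
or any better bound towards Ramanujan. The symmetric powers
$L(s,\mathrm{Sym}^{n-1}\Delta)$ are entire~\cite{NT}, and have conductor $1$ and
$\vartheta=0$, so they give examples in every degree $n\ge4$. Only countably
many automorphic $L$-functions of $GL(n)$ share a given Euler factor of degree
$n$. Hence the converse theorem without twists, with the polynomial growth
hypothesis of~\cite{CFOS,BLZ}, is false for every $n\ge4$, already at
conductor~$1$. So is the analogue of the finiteness theorem of~\cite{BLZ}.

The exponent $\kappa$ is fixed before $L$ is constructed, so we do not claim
that $L$ is in the Selberg class. The neighborhoods in Theorem~\ref{thm:open}
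may be very small, so there is no conflict with the computations in~\cite{FKL}.
We prove nothing about degree three, or about the conjecture in degree two.

The proof is by the implicit function theorem. We correct the defect in the
functional equation by moving mass onto nearby primes. Seip~\cite{Se} and
Bochkov and Romanov~\cite{BR} used this device to prescribe zeros of Euler
products with no functional equation. Here the functional equation reflects the
error made in moving the mass, and we show that the reflected error is a
compact operator. That leaves finitely many obstructions, and in
Section~\ref{sec:obs} we show that for $d\ge5$ there are none. This last step is
a Fourier uniqueness theorem. Its alternation between decay and smoothness
follows Ramos and Sousa~\cite{RS} and Kulikov, Nazarov and Sodin~\cite{KNS}; see
also~\cite{BRS} for interpolation at zeros of $L$-functions.

\section{Some notation}

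We write $t=\Im s$. Lemma~\ref{lem:partition} below provides an absolute
constant $\beta<3/2$. Both theorems become stronger as $\kappa$ decreases. We
may therefore assume that $\gamma_0$ has no pole on $\Re s=-\kappa$, and that
\begin{equation}\label{eqn:room}
\beta+\frac{80}{19}\kappa<\frac{d-1}2+d\kappa .
\end{equation}
This holds for all $\kappa$ if $d\ge5$, and for small $\kappa$ if $d\ge4$. Put
\[
c=1+\kappa,\qquad w(x)=\frac{x^\kappa}{(2+|\log x|)^3},\qquad
h(x)=\min(x,x^{3/10}).
\]

Let $\cM$ be the Banach space of complex Radon measures $u$ on $(0,\infty)$ with
\[
\|u\|=\sup_{x>0}\frac{|u|\big((x,x+h(x)]\big)}{h(x)w(x)}<\infty,
\]
and let $\cM_0$ be the closure of the compactly supported measures. The
transform $u(s)=\int x^{-s}\,du(x)$ converges absolutely on $\Re s=c$, is
$O(\|u\|)$ there, and determines $u$. We identify a measure with its transform.
Thus a Dirichlet series is a sum of point masses $\delta_m$ with coefficients,
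and $j^{-s}u$ is the dilate of $u$ by $j$. Dilation is bounded on $\cM$, locally
uniformly in $j>0$. The coefficients of $L_0$ and $1/L_0$ are
$O(m^{\vartheta+\varepsilon})$, so both series lie in $\cM_0$.

Let $\cD\subset\cM$ be the space of densities $v(x)\,dx$ with finite norm
$\sup|v|/w$. The letter $M$ denotes a large power of $2$, exceeding the primes
in $S$. Let $\cP$ be the space of series $a=\sum_{p>M}a_pp^{-s}$ with finite norm
\[
\|a\|=\sup_{p>M}|a_p|\,p^{-\kappa}\log^2p .
\]
By the Brun--Titchmarsh inequality, $\cP$ is contained in $\cM$ and the
inclusion is bounded. We write $L_0^{\le M}$ and $L_0^{>M}$ for the parts of
$L_0$ with $m\le M$ and $m>M$.

Finally, let $\cS_\gamma$ be the space of $u\in\cM$ for which $\gamma(s)u(s)$
extends from $\Re s=c$ to a bounded continuous function $\Lambda$ on the strip
$1-c\le\Re s\le c$, holomorphic inside, with $\Lambda(s)=\epsilon\Lambda(1-s)$.
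By the Phragm\'en--Lindel\"of principle $\sup|\Lambda|\ll\|u\|$, so $\cS_\gamma$
is closed. A Dirichlet series in $\cS_\gamma$ converges absolutely for
$\Re s\ge c$, so by Morera's theorem it satisfies the functional equation for
$\gamma$. Our task is to choose $a\in\cP$ so that \eqref{eqn:L} lies in
$\cS_\gamma$. We always take $a_p=0$ for $p\le M$.

\section{Moving mass to the primes}

For an interval $I$ with left endpoint $y_I$, put $\ell_I=|I|/y_I$.

\begin{lemma}\label{lem:partition}
There are a constant $\beta<3/2$ and a partition of $(0,\infty)$ into intervals
$I$, refining the partition into intervals $(2^i,2^{i+1}]$ and equal to it near
$0$, with the following properties. For large $y_I$, the interval $I$ contains
$\gg|I|/\log y_I$ primes and $y_I^{3/10}\le|I|\ll y_I^{21/40}$. Moreover
\begin{equation}\label{eqn:sum}
\sum_I|I|\,\ell_I^{\,\beta}<\infty .
\end{equation}
\end{lemma}

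\begin{proof}
Fix a small $c_1>0$. Let $E(X,\theta)$ be the measure of the set of
$x\in(X,2X]$ for which $(x,x+x^\theta]$ has fewer than $c_1x^\theta/\log x$
primes. For large $X$, Baker, Harman and Pintz~\cite{BHP} give $E(X,21/40)=0$,
and J\"arviniemi~\cite[Theorem~3.2]{J} gives
$E(X,9/20)\ll X^{0.63+\varepsilon}$. We claim that there is $\beta_0<3/2$ such
that
\begin{equation}\label{eqn:exc}
E(X,\theta)\ll_\theta X^{\beta_0(1-\theta)}\qquad(3/10\le\theta\le9/20).
\end{equation}

Let $A(\sigma)$ and $A^*(\sigma)$ be the usual exponents for the number of zeros
of $\zeta$ with real part at least $\sigma$ and height at most $T$, and for the
additive energy of their ordinates. These two quantities are
$\ll T^{A(\sigma)(1-\sigma)+\varepsilon}$ and
$\ll T^{A^*(\sigma)(1-\sigma)+\varepsilon}$. Put $v=1/(1-\theta)$, so that
$10/7\le v\le20/11$. Gafni and Tao~\cite{GT} prove that for every
$\varepsilon>0$ we have $E(X,\theta)\ll X^{e(1-\theta)+\varepsilon}$, where
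\[
e=\sup_{\substack{0\le\sigma<1\\A(\sigma)\ge v-\varepsilon}}
\min\big\{A(\sigma)(1-\sigma)+v(2\sigma-1),\
A^*(\sigma)(1-\sigma)+v(4\sigma-3)\big\}.
\]
We use the following known bounds: $A(\sigma)\le30/13$ by~\cite{GM};
$A^*(\sigma)\le12/(4\sigma-1)$ for $\sigma\ge3/4$ by~\cite{HB}; and
$A(\sigma)\le3/(2\sigma)$ for $\sigma\ge4/5$, with $A(\sigma)\to0$ as
$\sigma\to1$, by~\cite[Chapter~11]{I}.

For $\sigma\le0.76$ the first entry of the minimum is at most
$\frac{30}{13}(0.24)+\frac{20}{11}(0.52)<1.4994$. For $0.76\le\sigma\le0.85$ the
second entry is at most $\frac{12(1-\sigma)}{4\sigma-1}+\frac{20}{11}(4\sigma-3)$,
which is convex and less than $1.49$ at both ends. For $\sigma\ge0.85$, the
condition $A(\sigma)\ge v-\varepsilon$ keeps $\sigma$ away from $1$ and gives
$v\le3/(2\sigma)+\varepsilon$. The second entry is then at most
\[
\frac32-\frac{3(1-\sigma)(4\sigma-3)}{2\sigma(4\sigma-1)}+\varepsilon .
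\]
This proves \eqref{eqn:exc}.

Let $X$ be a large power of $2$. Call a dyadic subinterval of $(X,2X]$ of length
$H$ \emph{poor} if it has fewer than $c_1H/(20\log X)$ primes. Suppose
$H\ge4X^\theta$. Averaging over $x$ in the left half of a poor interval shows
that at least a quarter of the interval is counted by $E(X,\theta)$. So there
are no poor intervals with $H\ge4X^{21/40}$. For smaller $H\ge X^{3/10}$, the
poor intervals of length $H$ have total length $\ll(X/H)^{\beta_1}$, for some
$\beta_1$ with $10/7\le\beta_1<3/2$. When $H\ge4X^{9/20}$ this follows from
$0.63<\frac43\cdot\frac{19}{40}$. When $H\le4X^{3/10}$ it is trivial, since then
$X\ll(X/H)^{10/7}$. In between we use \eqref{eqn:exc} on a fine finite grid of
values of $\theta$.

Now start from $(X,2X]$, and bisect an interval whenever its halves have length
at least $2X^{3/10}$ and neither is poor. No final interval is poor. A final
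interval of length $H$ has a poor half, or else $H<4X^{3/10}$. Hence
$H\ll X^{21/40}$, and the final intervals of length $H$ have total length
$\ll(X/H)^{\beta_1}$. Summing over $H$ and $X$ gives \eqref{eqn:sum} for any
$\beta>\beta_1$. For small $X$ we leave $(X,2X]$ undivided.
\end{proof}

Since $y_I\ll\ell_I^{-40/19}$, the lemma gives
\begin{equation}\label{eqn:sum2}
\sum_I|I|\,y_I^{\tau}\ell_I^{\,\rho}<\infty\qquad
\text{whenever }\tau\ge0\text{ and }\rho\ge\beta+\tfrac{40}{19}\tau .
\end{equation}
Fix $\rho$ strictly between the two sides of \eqref{eqn:room}, and an integer
$k>\rho$. We call $q\in\cM$ \emph{balanced} if $\int_Ix^i\,dq=0$ for $0\le i<k$
and every $I\subset(M,\infty)$.

\begin{lemma}\label{lem:move}
For large $M$ there are linear maps $V_0:\cM\to\cD$ and $V_1:\cM\to\cP$, with
norms bounded independently of $M$, such that $V_iu$ is supported in
$(M,\infty)$ and $u-V_iu$ is balanced. The series $V_1u$ omits the least prime
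of each $I$.
\end{lemma}

\begin{proof}
Let $I\subset(M,\infty)$. Let $\varpi$ be the uniform probability measure on $I$
in the case of $V_0$, and on the primes of $I$ other than the least in the case
of $V_1$. For polynomials $g$ of degree less than $k$ we have
\begin{equation}\label{eqn:gram}
\sup_I|g|^2\ll\int|g|^2\,d\varpi .
\end{equation}
Indeed, for any $\varepsilon>0$ we have $|g|\gg_{\varepsilon,k}\sup_I|g|$ on $I$
outside $k$ intervals of length $\varepsilon|I|$. For small fixed $\varepsilon$
these carry at most half of $\varpi$, by Brun--Titchmarsh in the case of primes.

So there is a unique such $g$ for which $g\varpi$ and $u$ have the same first $k$
moments on $I$. Testing against $\bar g$ and using \eqref{eqn:gram} gives
$\sup_I|g|\ll|u|(I)\ll\|u\|\,|I|w(y_I)$. Define $V_iu=g\varpi$ on $I$. The bound
for $V_1$ follows because $I$ has $\gg|I|/\log y_I$ primes.
\end{proof}

\section{Varying the Euler product}

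Let $z$ be the vector of coefficients of the polynomials $P'_p-P_p$ for $p\in S$,
and write $L(z,a)$ for \eqref{eqn:L}. Its derivative in $a$ at the origin is
\begin{equation}\label{eqn:D}
Da=L_0(s)\sum_{p>M}a_p\,\frac{p^{-s}+e_pp^{-(n-1)s}}{P_p(p^{-s})}.
\end{equation}

\begin{lemma}\label{lem:euler}
Let $M$ be large. For small $z$ and $\|a\|<1$, the series $L(z,a)$ has
coefficients $O(m^\kappa)$, and $(z,a)\mapsto L(z,a)$ is a bounded holomorphic
map into $\cM$. Also
\[
\|Da-L_0^{\le M}a\|\ll\|a\|/\log M .
\]
\end{lemma}

\begin{proof}
For large $p$ we have $|P_{p,a_p}(x)|\ge1/2$ on the disc
$|x|\le p^{-\kappa}(\log^2p)/10$. So the coefficient of $x^\nu$ in
$1/P_{p,a_p}$ is at most $(20p^\kappa/\log^2p)^\nu$. For each of the finitely
many other primes it is $O(p^{\nu\vartheta'})$ with $\vartheta'<\kappa$, if $z$
is small. Thus the coefficients of $L(z,a)$ are $\ll m^\kappa f(m)$, where $f$
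is a positive completely multiplicative function, independent of $M$, with
$\sup f(p)<1$ and $f(p)\ll\log^{-2}p$.

Write $m=p_1\cdots p_j$ with $p_1\ge\dots\ge p_j$, and put $l=m/p_1$. Then
$\log p_1\ge(\log m)/j$, and $\log p_2\ge(\log l)/j$ if $l>1$. Since
$\sup f(p)<1$, powers of $j$ are absorbed, and
\[
jf(m)\ll(\log m)^{-2},\qquad jf(m)\ll(\log l)^{-4}\quad(l>1).
\]
Consider $\sum jf(m)$ over $x<m\le x+h(x)$, where $x\ge2$. By the second bound,
the terms with $l>x^{1/5}$ contribute $O(h(x)/\log^4x)$. By Brun--Titchmarsh and
the first bound, applied to $l$, the terms with a given $l\le x^{1/5}$
contribute
\begin{equation}\label{eqn:l}
\ll\frac{h(x)}{\log^3x}\cdot\frac1{l\log^22l}.
\end{equation}
Summing over $l$ shows that $L(z,a)$ is bounded in $\cM$. Each coefficient is a
polynomial in finitely many of the variables, so Cauchy's estimates show that
the map is holomorphic.

The $m$th coefficient of $Da$ is a sum of at most $j$ terms, one for each prime
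$p>M$ dividing $m$. By Cauchy's estimate each is $O(\|a\|m^\kappa f(m))$. The
terms with $m/p\le M$ make up $L_0^{\le M}a$. All other terms have $l>M$, and
the bounds above then gain a factor $1/\log M$.
\end{proof}

\section{Reflecting a balanced measure}

In this section all estimates are uniform for $\gamma$ near $\gamma_0$, and $d$
is the degree of $\gamma$. Put
\[
\omega(s)=\frac{\gamma(1-s)}{\gamma(s)},\qquad
J(x)=\frac1{2\pi i}\int_{(c)}\omega(s)x^{s-1}\,ds .
\]
Choose $t_0$ so that the poles of $\gamma(s)$ and $\gamma(1-s)$ lie in
$|t|<t_0$. Let $\cC(\sigma,\sigma')$ be the contour which follows $\Re s=\sigma$
for $|t|\le t_0$ and $\Re s=\sigma'$ for $|t|\ge t_0$, with horizontal joins.
Let $\delta$ be a sufficiently small number with $0<\delta<\kappa$.

\begin{lemma}\label{lem:kernel}
Put $W(x)=\min(x^{\kappa-\delta},x^{\kappa+\delta})$. Then $J(x)\ll W(x)$. For
$0<\ell\le1$, the function $J$ differs on $[x,x+\ell x]$ from a polynomial of
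degree less than $k$ by $O(W(x)\ell^\rho)$.
\end{lemma}

\begin{proof}
By Stirling's formula, as $t\to+\infty$,
\begin{equation}\label{eqn:stirling}
\omega(\sigma+it)=C_\sigma\,t^{d(1/2-\sigma)}e^{-i(dt\log t+\alpha t)}
\big(1+O(1/t)\big)
\end{equation}
with $\alpha$ real, and similarly as $t\to-\infty$. Moving the line of
integration to $c\pm\delta$ gives the first assertion. For $x\le1$, use the
contour $\cC(c+\delta,\sigma')$ with $\sigma'$ large. This gives
$x^kJ^{(k)}(x)\ll x^{\kappa+\delta}$ on $(0,2]$, and Taylor's theorem applies.

For $x\ge1$ write $J=J_1+J_2$. Here $J_2$ is the integral over $\cC(1/2,c)$, and
$J_1$ is the integral around the rectangle $1/2\le\Re s\le c-\delta$,
$|t|\le t_0$. Then $x^kJ_1^{(k)}(x)\ll x^{\kappa-\delta}$, which deals with
$J_1$. We claim that
\[
x^jJ_2^{(j)}(x)\ll x^{\sigma_j-1},\qquad
\sigma_j=\frac12+\frac{j+1/2}d+\varepsilon .
\]
To see this, differentiate on $\cC(1/2,\sigma')$ with $\sigma'$ large, and then
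move to $\cC(1/2,\sigma_j)$. The bounded part of the contour contributes
$O(x^{\sigma_j-1})$, and so does the error term in \eqref{eqn:stirling}. The
main term has amplitude $x^{\sigma_j-1}|t|^{-1/2-d\varepsilon}$, and its phase
has second derivative $-d/t$. By van der Corput's second derivative test, the
range $T\le|t|\le2T$ contributes $O(x^{\sigma_j-1}T^{-d\varepsilon})$. This
proves the claim.

Approximating $J_2$ by $0$ or by its Taylor polynomial, we make an error
\[
\ll\min(x^{\sigma_0-1},\ell^kx^{\sigma_k-1})
\le\ell^\rho x^{(\rho+1/2)/d-1/2+\varepsilon}.
\]
Since $\rho<(d-1)/2+d\kappa$, the last exponent is less than $\kappa-\delta$.
\end{proof}

\begin{lemma}\label{lem:reflect}
To each $u=j^{-s}q$, with $j\ge1$ and $q$ balanced or compactly supported, one
can attach $C_\gamma u\in\cM_0$, linear in $q$, so that
$u-C_\gamma u\in\cS_\gamma$ and the following hold.
\begin{enumerate}
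\item For fixed $j$ and $M$, the map $q\mapsto C_\gamma u$ on balanced measures
is compact, and continuous in $\gamma$ in the operator norm. It is the
norm-convergent sum of the contributions of the intervals $I$.
\item The map $(\gamma,y)\mapsto C_\gamma\delta_y$ is continuous, and
$C_\gamma u=\int C_\gamma\delta_y\,du(y)$ for compactly supported $u$. For some
$\varepsilon>0$ we have $\|C_\gamma\delta_y\|\ll y^{-1/2+\varepsilon}$ for
$y\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A compactly supported measure is balanced once $M$ is large, and the
construction will not depend on $M$. So suppose $q$ is balanced. By Taylor's
theorem and \eqref{eqn:sum2} with $\tau=2\kappa$, the series
$q(s)=\sum_I\int_Ix^{-s}\,dq$ converges locally uniformly in the closed strip
$1-c\le\Re s\le c$, and is $O((1+|s|)^k)$ there. Define the density
\[
Ru(x)=\epsilon\sum_I\int_IJ(jxy)\,dq(y).
\]
By Lemma~\ref{lem:kernel}, the term belonging to $I$ is
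\begin{equation}\label{eqn:term}
\ll_{j,M}\|q\|\,W(x)\,|I|\,\big(y_I^{2\kappa-\delta}+y_I^{2\kappa+\delta}\big)
\ell_I^{\,\rho}.
\end{equation}
(For $I\subset(0,M]$ we have $\ell_I\gg_M1$, so no cancellation is needed.) These
bounds are summable by \eqref{eqn:sum2}. Since $W/w\to0$ at $0$ and at $\infty$,
we get $Ru\in\cM_0$. Mellin inversion gives
\[
Ru(s)=\epsilon\,\omega(s)\,u(1-s)\qquad(\Re s=c).
\]

It remains to deal with the poles of $\gamma$. Let $Z(s)$ be the monic
polynomial whose zeros are the poles of $\gamma$ in the strip, with
multiplicity. Its degree $N$ is constant for $\gamma$ near $\gamma_0$. Fix
smooth compactly supported densities $\psi_1,\dots,\psi_N$ whose transforms are
linearly independent modulo $Z$ when $\gamma=\gamma_0$. Let $\Pi u$ be the
combination of the $\psi_i$ determined by
\[
\oint\frac{u(s)-\Pi u(s)}{Z(s)}\,s^i\,ds=0\qquad(0\le i<N),
\]
where the contour is fixed, lies in $1-c<\Re s<1/2$, and encloses the zeros of
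$Z$. With $F=u-\Pi u$, the function
$\gamma(s)F(s)+\epsilon\gamma(1-s)F(1-s)$ is bounded and holomorphic in the
strip. Hence $F+RF\in\cS_\gamma$, and we put $C_\gamma u=\Pi u-RF$.

Assertion (2) follows from the continuity of $J$ in $(\gamma,x)$, the bound
$J\ll W$, and the position of the contour. It implies that the contribution of
a single $I$ is a compact operator, continuous in $\gamma$. The sum over $I$
converges in norm, uniformly in $\gamma$, by \eqref{eqn:term} and the
convergence of the series for $q(s)$. This gives (1).
\end{proof}

\section{A continuum of solutions}

We can now solve the linearized problem up to a compact error.

\begin{lemma}\label{lem:linear}
For large $M$ there are bounded linear maps $U:\cM\to\cP$ and $E:\cM\to\cM$ with
$\|E\|\le1/2$, and compact maps $K_\gamma:\cM\to\cM_0$ which are norm continuous
in $\gamma$, such that
\[
(1-E-K_\gamma)u-DUu\in\cS_\gamma\qquad(u\in\cM).
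\]
\end{lemma}

\begin{proof}
Dilation by $m$ has norm $\ll m^{-c}\log^32m$ on $\cD$. So multiplication by
$L_0$ and by $1/L_0$ is bounded on $\cD$, and multiplication by $L_0^{>M}$ has
norm $\ll1/\log M$. Put
\[
v=L_0^{-1}V_0u,\qquad a=Uu=V_1v,\qquad q_0=u-V_0u,\qquad q_1=v-a.
\]
Then $q_0$ and $q_1$ are balanced, and
\begin{equation}\label{eqn:split}
u=Da+Eu+q_0+L_0^{\le M}q_1,\qquad Eu=L_0^{>M}v+(L_0^{\le M}a-Da).
\end{equation}
By Lemmas~\ref{lem:move} and~\ref{lem:euler}, $\|E\|\ll1/\log M$. Take
$K_\gamma u=C_\gamma q_0+\sum_{j\le M}b_jC_\gamma(j^{-s}q_1)$.
\end{proof}

Put $T=1-E-K_{\gamma_0}$. This is an invertible operator plus a compact one, so
it is Fredholm of index zero.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Choose an operator $G$ of finite rank with $T+G$ invertible. Let $Y\subset\cP$ be
spanned by finitely many of the primes omitted by $V_1$, with
$\dim Y>\operatorname{rank}G$. Put $\mathcal N(a)=L(0,a)-L_0-Da$, which is
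holomorphic and $O(\|a\|^2)$. By the implicit function theorem, the equation
\[
(T+G)u+Dy+\mathcal N(y+Uu)=0
\]
has a holomorphic solution $u(y)$ for small $y\in Y$, with $u(0)=0$. Let
$a=y+Uu(y)$. Since $L_0\in\cS_{\gamma_0}$, Lemma~\ref{lem:linear} gives
\[
L(0,a)\equiv Dy+Tu(y)+\mathcal N(a)=-Gu(y)\pmod{\cS_{\gamma_0}}.
\]
The condition $Gu(y)=0$ consists of fewer than $\dim Y$ holomorphic equations,
and it holds at $y=0$. Its solution set therefore has positive dimension at $0$.
Different $y$ give different $a$, because $Uu$ omits the primes spanning $Y$.
\end{proof}

\section{Vanishing of the obstruction}\label{sec:obs}

Call $u\in\cM$ \emph{persistent} if $\dist(u,\cS_\gamma)\to0$ as
$\gamma\to\gamma_0$. The persistent measures form a closed subspace $\cS^*$. It
contains the measures $u-C_{\gamma_0}u$ of Lemma~\ref{lem:reflect} and the
measures $Tu-DUu$. We will show that $L_0\in\cS^*$, and that $D\cP+\cS^*=\cM$
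when $d\ge5$.

Let $\xi$ be a bounded linear functional on $\cM$ which vanishes on $\cS^*$. Put
\[
\varphi(y)=\xi(\delta_y),\qquad
\tilde\varphi(s)=\int_0^\infty\varphi(x)x^{s-1}\,dx,\qquad
B(\sigma)=\int_0^\infty|\varphi(x)|x^{\sigma-1}\,dx,
\]
and
\[
\Phi(x)=\xi(x^{-s}L_0)=\sum_mb_m\varphi(mx).
\]
The last series converges locally uniformly, because $\|L_0^{>M}\|\to0$.

\begin{lemma}\label{lem:dual}
The function $\varphi$ is continuous, $\xi(u)=\int\varphi\,du$ for compactly
supported $u$, and $B(\sigma)<\infty$ for $1/2\le\sigma<c$. The function
$g=\tilde\varphi/\gamma_0$ satisfies $g(1-s)=-\epsilon g(s)$. Moreover
$\xi(L_0)=0$, and consequently $L_0$ is persistent.
\end{lemma}

\begin{proof}
For compactly supported $u$ we have $\xi(u)=\xi(C_{\gamma_0}u)$. By
Lemma~\ref{lem:reflect}(2), this gives the first two assertions and the bound
$\varphi(y)\ll y^{-1/2+\varepsilon}$ near $0$. Testing $\xi$ on densities gives
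$\int|\varphi|w<\infty$. So $B(\sigma)<\infty$ for $1/2-\varepsilon<\sigma<c$.

For $y>0$, the density with transform
$e^{(s-1/2)^2}(y^{s-1/2}+\epsilon y^{1/2-s})/\gamma(s)$ lies in
$\cS_\gamma\cap\cM_0$ and depends continuously on $\gamma$. So for
$\gamma=\gamma_0$ it is persistent. Applying $\xi$ to it, we find
\[
\int_{(1/2)}\big(g(s)+\epsilon g(1-s)\big)e^{(s-1/2)^2}y^{s-1/2}\,ds=0
\]
for all $y$. This proves the functional equation of $g$.

For $1+\vartheta<\Re s<c$, the Mellin transform of $\Phi$ is
$L_0\tilde\varphi=(\gamma_0L_0)g$. This changes sign under $s\mapsto1-s$. We
multiply by $e^{\tau(s-1/2)^2}$ with $\tau>0$, integrate, and move to the line
$\Re s=1/2$, where the integral vanishes. The result is
\[
\frac1{\sqrt{4\pi\tau}}\int_0^\infty\Phi(x)x^{-1/2}e^{-(\log x)^2/4\tau}\,dx=0.
\]
Letting $\tau\to0$ gives $\xi(L_0)=\Phi(1)=0$. As $\xi$ was arbitrary, the
Hahn--Banach theorem shows that $L_0\in\cS^*$.
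\end{proof}

The functional equation converts decay of $\varphi$ into smoothness. Below, $C$
denotes constants independent of $\sigma$.

\begin{lemma}\label{lem:smooth}
If $\sigma\ge1$ and $B(\sigma)<\infty$, then for $1/2\le\sigma'\le\sigma$,
\[
|\tilde\varphi(\sigma'+it)|\le C^\sigma B(\sigma)\,
(\sigma+|t|)^{-d(\sigma-\sigma')/2}.
\]
\end{lemma}

\begin{proof}
With $\theta=\sum_j(\Re\mu_j-1/2)$, Stirling's formula gives
\[
|\gamma_0(s)|=e^{O(\Re s)}\,|s|^{(d/2)\Re s+\theta}e^{-\pi d|t|/4}
\qquad(\Re s\ge1/2).
\]
The function $g$ extends to $1-\sigma\le\Re s\le\sigma$ by its functional
equation. In that strip $|2\sigma+s|\asymp\sigma+|t|$ and
$\sqrt{4\sigma^2-s^2}=|t|+O(\sigma)$. So
\[
g(s)\,(2\sigma+s)^{d\sigma/2+\theta}
\exp\Big(-\frac{\pi d}4\sqrt{4\sigma^2-s^2}\Big)
\]
has polynomial growth in the strip, and is at most $C^\sigma B(\sigma)$ on both
edges. By Phragm\'en--Lindel\"of the same bound holds inside. Multiplying the
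resulting bound for $g$ by $|\gamma_0|$ gives the lemma.
\end{proof}

In the other direction, a smooth function which nearly vanishes at the primes
must decay.

\begin{lemma}\label{lem:unique}
Suppose $d\ge5$ and $\xi$ also vanishes on $D\cP$. Then $\xi=0$.
\end{lemma}

\begin{proof}
We first show that $B(\sigma)$ is finite for all $\sigma\ge1/2$. Suppose instead
that it has a finite abscissa of convergence $\sigma^*\ge c$. Since $d\ge5$ and
$\beta<3/2$, we have
$\beta+\frac{80}{19}(\sigma^*-1)<d(\sigma^*-\frac12)-1$. So we can choose
$1<\sigma<\sigma^*<1+\kappa'$ and $\rho'$ with
\begin{equation}\label{eqn:room2}
\beta+\tfrac{40}{19}(\kappa'+\sigma-1)<\rho'<d(\sigma-\tfrac12)-1 .
\end{equation}
We are free to enlarge $k$ and $M$, since this only shrinks $\cP$. Take
$k>\rho'$.

By Lemma~\ref{lem:smooth} and the functional equation of $g$,
\[
\varphi(y)=\frac1{2\pi i}\int_{\cC(1/2,\,1-\sigma)}\tilde\varphi(s)y^{-s}\,ds,
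\qquad \tilde\varphi(1-\sigma+it)\ll|t|^{-d(\sigma-1/2)}\quad(|t|\ge t_0).
\]
Let $y\ge1$ and $\ell\le1$. For $s$ on this contour, $x^{-s}$ differs on
$[y,y+\ell y]$ from a polynomial of degree less than $k$ by
$O(y^{\sigma-1}(|s|\ell)^{\rho'})$. Hence $\varphi$ differs there from such a
polynomial by $O(y^{\sigma-1}\ell^{\rho'})$.

Let $\|\cdot\|'$ be the norm of $\cM$ with $\kappa'$ in place of $\kappa$. Let
$q\in\cM$ be balanced and supported in $(M,\infty)$, and let $j\le M$. By
Lemma~\ref{lem:reflect}(1), \eqref{eqn:sum2} and \eqref{eqn:room2},
\[
\xi(j^{-s}q)=\sum_I\int_I\varphi(jy)\,dq(y)
\ll_M\|q\|'\sum_I|I|\,y_I^{\kappa'+\sigma-1}\ell_I^{\,\rho'}\ll\|q\|'.
\]
The maps in \eqref{eqn:split} do not depend on $\kappa$, and their bounds used
only $\kappa>\vartheta$. So for large $M$ we have $\|E\|\le1/2$ in both norms.
For $u\in\cM$ supported in $(M,\infty)$, the measures $Eu$, $q_0$, $q_1$ are
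supported there too, and \eqref{eqn:split} gives $\xi(u)=\xi(Eu)+O(\|u\|')$.
Iterating, we get $\xi(u)\ll\|u\|'$. Testing on compactly supported densities
shows that $B$ is finite up to $1+\kappa'>\sigma^*$, a contradiction.

Next we bound the growth of $B(\sigma)$. Let $\sigma$ be large, and put
$j=\lfloor d(\sigma-c)/2\rfloor-2$. Invert the Mellin transform
$L_0\tilde\varphi$ on the lines $\Re s=\sigma-1$ and $\Re s=c$. By
Lemma~\ref{lem:smooth},
\begin{equation}\label{eqn:Phi}
|\Phi(x)|\le C^\sigma B(\sigma)x^{1-\sigma},\qquad
|\Phi^{(j)}(x)|\le C^\sigma B(\sigma)x^{-c-j}.
\end{equation}
For $p>M$, equation \eqref{eqn:D} turns $\xi(D\delta_p)=0$ into
\[
\Phi(p)+\sum_{\nu\ge2}c_\nu(p)\Phi(p^\nu)=0,\qquad c_\nu(p)\ll p^{\nu\kappa}.
\]
Therefore
\begin{equation}\label{eqn:Phip}
|\Phi(p)|\le C^\sigma B(\sigma)p^{-2(\sigma-c)}.
\end{equation}

Let $x\ge X=(4j)^{40/19}$ and $H=2x^{21/40}$, so that $2jH\le x$. By~\cite{BHP}
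there are primes $p_i\in(x+(2i-1)H,\,x+2iH]$ for $1\le i\le j$. We interpolate
$\Phi$ at these primes. Since $|p_i-p_l|\ge|i-l|H$, the $i$th Lagrange basis
polynomial is at most $2^j\binom ji$ in size at $x$. Also
$\prod_i|x-p_i|\le j!\,(2H)^j$. Hence
\[
|\Phi(x)|\le4^j\max_i|\Phi(p_i)|+(2H)^j\sup_{[x,2x]}|\Phi^{(j)}|
\le C^\sigma B(\sigma)x^{-9\sigma/8},
\]
by \eqref{eqn:Phi}, \eqref{eqn:Phip} and
$\frac{19}{40}j\ge\frac{19}{16}\sigma-O(1)$. The series $1/L_0$ converges
absolutely for $\Re s\ge c$, so uniformly in $\sigma$,
\[
B(\sigma)\ll\int_0^\infty|\Phi(x)|x^{\sigma-1}\,dx
\ll X^{\sigma-c}B(c)+C^\sigma X^{-\sigma/8}B(\sigma).
\]
Since $X\asymp\sigma^{40/19}$, the last term can be absorbed on the left, and
$B(\sigma)\le C^\sigma\sigma^{40\sigma/19}$. Lemma~\ref{lem:smooth} now gives
\[
|\tilde\varphi(\tfrac12+it)|\le C^\sigma\sigma^{(40/19-d/2)\sigma},
\]
which tends to $0$ as $\sigma\to\infty$. So $\varphi=0$, and $\xi$ vanishes on
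$\cM_0$. We have $\xi\circ T=0$, and $K_{\gamma_0}$ takes values in $\cM_0$.
Thus $\xi\circ(1-E)=0$, and $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
The space $D\cP+\cS^*$ contains $T\cM$, which is closed and of finite
codimension, so it is closed. By Lemma~\ref{lem:unique} it is all of $\cM$.
Choose a basis $Da^{(i)}+s_i$ of a complement of $T\cM$, with $a^{(i)}\in\cP$ and
$s_i\in\cS^*$. Every $u\in\cM$ can be written as
\[
u=Tu'+\sum_i x_i(Da^{(i)}+s_i),\qquad\|u'\|+\sum_i|x_i|\ll\|u\|.
\]
Put $a(u)=Uu'+\sum x_ia^{(i)}$, so that $\|a(u)\|\ll\|u\|$. By
Lemma~\ref{lem:linear}, for $\gamma$ close enough to $\gamma_0$,
\begin{equation}\label{eqn:onto}
\dist(u-Da(u),\cS_\gamma)\le\|(K_\gamma-K_{\gamma_0})u'\|
+\sum_i|x_i|\dist(s_i,\cS_\gamma)\le\tfrac18\|u\| .
\end{equation}
By Lemma~\ref{lem:euler} and Cauchy's estimates, near the origin
\begin{equation}\label{eqn:lip}
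\|L(z,a)-L(z,a')-D(a-a')\|\ll(|z|+\|a\|+\|a'\|)\,\|a-a'\| .
\end{equation}

We now iterate, starting from $a=0$. Let $\Delta(a)=\dist(L(z,a),\cS_\gamma)$.
Since $L_0$ is persistent, $\Delta(0)\to0$ as $(z,\gamma)\to(0,\gamma_0)$. Given
$a$, choose $u$ with $L(z,a)-u\in\cS_\gamma$ and $\|u\|\le2\Delta(a)$, and replace
$a$ by $a-a(u)$. By \eqref{eqn:onto} and \eqref{eqn:lip}, this at least halves
$\Delta$, as long as $z$ and the iterates are small. The steps then have total
length $O(\Delta(0))$, so the iterates do stay small. They converge to some $a$
with $\|a\|\ll\Delta(0)$ and $L(z,a)\in\cS_\gamma$.

If the data are real, then complex conjugation preserves $\cS_\gamma$ and
commutes with $D$. In that case we replace $u$ and $a(u)$ by their real parts at
each step.
\end{proof}

Any partition into intervals which contain primes has
$\sum|I|\ell_I=\infty$, so the exponent $\beta$ in \eqref{eqn:sum} must exceed
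$1$. For $d=3$ and small $\kappa$, the room needed in \eqref{eqn:room} would
therefore require $\beta$ to be almost optimal, together with a much better
bound on the largest gaps between primes than is known.

\begin{thebibliography}{CFOS}

\bibitem[BHP]{BHP} R.C. Baker, G. Harman and J. Pintz, \emph{The difference
between consecutive primes, II}, Proc. London Math. Soc. (3) \textbf{83} (2001),
532--562.

\bibitem[BR]{BR} I. Bochkov and R. Romanov, \emph{On zeroes and poles of Helson
zeta functions}, arXiv:2106.15949.

\bibitem[BRS]{BRS} A. Bondarenko, D. Radchenko and K. Seip, \emph{Fourier
interpolation with zeros of zeta and $L$-functions}, Constr. Approx.
\textbf{57} (2023), 405--461.

\bibitem[BLZ]{BLZ} A.R. Booker, M. Lee and N. Zubrilina, \emph{Towards a
twistless converse theorem}, arXiv:2611.07921.

\bibitem[BS]{BS} A.R. Booker and A.V. Sutherland, \emph{$L$-functions from
nothing}, arXiv:2612.02193.

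\bibitem[CF]{CF} J.B. Conrey and D.W. Farmer, \emph{An extension of Hecke's
converse theorem}, Internat. Math. Res. Notices (1995), no.~9, 445--463.

\bibitem[CFOS]{CFOS} J.B. Conrey, D.W. Farmer, B.E. Odgers and N.C. Snaith,
\emph{A converse theorem for $\Gamma_0(13)$}, J. Number Theory \textbf{122}
(2007), 314--323.

\bibitem[FKL]{FKL} D.W. Farmer, S. Koutsoliotas and S. Lemurell, \emph{Maass
forms on $GL(3)$ and $GL(4)$}, arXiv:1212.4545.

\bibitem[GT]{GT} A. Gafni and T. Tao, \emph{On the number of exceptional
intervals to the prime number theorem in short intervals}, arXiv:2505.24017.

\bibitem[GM]{GM} L. Guth and J. Maynard, \emph{New large value estimates for
Dirichlet polynomials}, arXiv:2405.20552.

\bibitem[HB]{HB} D.R. Heath-Brown, \emph{Zero density estimates for the Riemann
zeta-function and Dirichlet $L$-functions}, J. London Math. Soc. (2)
\textbf{19} (1979), 221--232.

\bibitem[He]{He} E. Hecke, \emph{\"Uber die Bestimmung Dirichletscher Reihen
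durch ihre Funktionalgleichung}, Math. Ann. \textbf{112} (1936), 664--699.

\bibitem[I]{I} A. Ivi\'c, \emph{The Riemann zeta-function}, Wiley, 1985.

\bibitem[J]{J} O. J\"arviniemi, \emph{On large differences between consecutive
primes}, arXiv:2212.10965.

\bibitem[KNS]{KNS} A. Kulikov, F. Nazarov and M. Sodin, \emph{Fourier uniqueness
and non-uniqueness pairs}, arXiv:2306.14013.

\bibitem[NT]{NT} J. Newton and J.A. Thorne, \emph{Symmetric power functoriality
for holomorphic modular forms}, Publ. Math. IH\'ES \textbf{134} (2021), 1--116.

\bibitem[RS]{RS} J.P.G. Ramos and M. Sousa, \emph{Fourier uniqueness pairs of
powers of integers}, J. Eur. Math. Soc. \textbf{24} (2022), 4327--4351.

\bibitem[Se]{Se} K. Seip, \emph{Universality and distribution of zeros and poles
of some zeta functions}, arXiv:1812.11729.

\bibitem[W]{W} A. Weil, \emph{\"Uber die Bestimmung Dirichletscher Reihen durch
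Funktionalgleichungen}, Math. Ann. \textbf{168} (1967), 149--156.

\end{thebibliography}

\end{document}
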